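\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\allowdisplaybreaks[4]

\newtheorem{theo}{Theorem}[section]
\newtheorem{sat}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\va}{\vk{a}}
\newcommand{\vb}{\vk{b}}
\newcommand{\vc}{\vk{c}}
\newcommand{\vm}{\vk{m}}
\newcommand{\vu}{\vk{u}}
\newcommand{\vx}{\vk{x}}
\newcommand{\vy}{\vk{y}}
\newcommand{\vz}{\vk{z}}
\newcommand{\vl}{\vk{\lambda}}
\newcommand{\vt}{\vk{\theta}}
\newcommand{\vW}{\vk{W}}
\newcommand{\vY}{\vk{Y}}
\newcommand{\oF}{\overline{F}}
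\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}

\title[Uniform approximation of simultaneous ruin]{Uniform Approximation of the Simultaneous Ruin Probability in Brownian Risk Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} For $d$ correlated Brownian risk processes we approximate the probability $\psi$ of simultaneous ruin by a single formula. Its relative error is $O(1/|\ln\psi|)$ as $\psi\to0$, uniformly in all initial capitals, all non-negative premium rates and all finite or infinite horizons. This order is exact, and the formula fails if the premium rates are unrestricted. For a fixed horizon and fixed premium rates of any sign we derive a complete asymptotic expansion, which remains uniform across the directions where dimension reduction occurs. For two portfolios the constants are elementary, including the one in the theorem of D\c{e}bicki, Hashorva and Michna, and the ruin probability itself is given by a one-dimensional integral.

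\section{Multivariate Brownian Risk Model}

Consider first one portfolio with reserve $u+ct-B(t)$, $t\ge0$, where $B$ is a standard Brownian motion, $u>0$ is the initial capital and $c\in\R$ is the premium rate. Its ruin time has the (possibly defective) density
\begin{equation}\label{kendall}
\frac{u}{t^{3/2}}\,\Phi'\Big(\frac{u+ct}{\sqrt t}\Big),\qquad t>0,
\end{equation}
where $\Phi=1-\Psi$ is the standard normal distribution function. This expression, a special case of Kendall's identity, covers every capital, premium rate and horizon. We look for a counterpart of it for several dependent portfolios.

Let $\vW$ be a centred $d$-dimensional Brownian motion such that $\vW(1)$ has a positive definite covariance matrix $\Sigma$. For $\vu,\vc\in\R^d$ and $T\in(0,\infty]$, the simultaneous ruin time and the simultaneous ruin probability are
\[
\tau=\inf\{t\ge0:\vW(t)-\vc t>\vu\},\qquad \psi_T=\psi_T(\vu,\vc)=\pk{\tau<T}.
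\]
Inequalities between vectors, and the positive and negative parts $\vx^\pm$, are meant componentwise. We write $|\vx|$ for the Euclidean norm, $\varphi_s$ for the density of $\vW(s)$, and
\[
\varphi=\varphi_1,\qquad \oF(\vb)=\pk{\vW(1)>\vb},\qquad \|\vx\|^2=\vx^\top\Sigma^{-1}\vx,\qquad \cM=\R^d\setminus(-\infty,0]^d .
\]

Let $d=2$, with unit variances and correlation $\rho\in(-1,1)$, and fix $\vc$ and $\va=(1,a)$. D\c{e}bicki, Hashorva and Michna \cite[Thm 2.1]{DHM} proved that for $a\in(\rho,1]$, as $u\to\infty$,
\begin{equation}\label{dhm}
\begin{gathered}
\psi_1(u\va,\vc)\sim C_{a,\rho}\,u^{-2}\varphi(u\va+\vc),\\
C_{a,\rho}=\int_{\R^2}\pk{\exists_{t\ge0}:\vW(t)-\va t>\vx}e^{\vx^\top\Sigma^{-1}\va}\,\td\vx ,
\end{gathered}
\end{equation}
whereas $\psi_1(u\va,\vc)\sim2\oF(u\va+\vc)$ for $a\le\rho$. D\c{e}bicki, Hashorva and Kriukov \cite[Thm 2.3]{DHK} extended this to every $d$. The case $T=\infty$ is due to D\c{e}bicki, Hashorva, Ji and Rolski \cite{DHJR}. These are first-order results along a fixed ray, without a rate of convergence, and the multivariate constants in them are not evaluated. The form of the answer changes with the direction $\va$, and it changes again between finite and infinite horizons.

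A statement that is uniform in $(\vu,\vc,T)$ needs an intrinsic large parameter. Set
\[
Q(\vb)=\min_{\vx\ge\vb}\|\vx\|^2,\qquad \vm_t=\frac{\vu}{\sqrt t},\qquad \vb_t=\frac{\vu+\vc t}{\sqrt t},\qquad g(t)=\frac{Q(\vb_t)}2,\qquad \gamma=\inf_{0<t\le T}g(t).
\]
If $\gamma>0$, then $\vu\in\cM$, and also $\vc\in\cM$ in case $T=\infty$. The infimum is then attained at a finite time, which we call $t_*$. The following elementary bounds are a uniform version of the known logarithmic asymptotics.

\begin{sat}\label{prop1}
There is $C=C(\Sigma)$ such that for all $\vu,\vc\in\R^d$ and $T\in(0,\infty]$
\[
e^{-\gamma-C(1+\sqrt\gamma)}\le\psi_T(\vu,\vc)\le e^{-\gamma}.
\]
\end{sat}

Thus ruin is rare exactly when $\gamma$ is large, and then $\gamma\sim|\ln\psi_T|$. Our main result, Theorem \ref{Th1}, approximates $\psi_T$ and the density of $\tau$ with relative error $O(1/\gamma)$, with no case distinctions. Theorem \ref{Th2} refines the results of \cite{DHM,DHK} to a complete expansion that is uniform in the direction $\va$.

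First-order asymptotics for other vector-valued Gaussian models can be found in \cite{DHW,BDK,Lu}, and premium rates that grow with the capital are considered in \cite[Ch.~2]{Kry}. Approximating a passage density by a local factor times a Gaussian probability is an old idea; see the tangent approximation \cite{Ler} and the clumping heuristic \cite{Ald}. Our proof starts from two classical tools, time inversion and the description of last exit times by an equilibrium measure \cite{Chu}. The main step is a bound for this measure which does not deteriorate when a coordinate ceases to matter (Lemma \ref{lkey}).

For $d=2$ we use the heat kernel of a wedge, which goes back to Sommerfeld and Carslaw. It was applied to exit times in \cite{Iye,BS,GR}, and it yields multiple-integral series for $\psi_T$; see \cite[Lemmas 1, 2]{GR}. Laplace transforms of planar passage times are given in \cite{KZ}, and the Chebyshev function used below also occurs for reflected Brownian motion in \cite{FR}.

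Section \ref{smain} states the main results. Section \ref{stwo} contains the explicit formulas for two portfolios, and the proofs are collected in Section \ref{sproofs}.

\section{Main results}\label{smain}

For $\vm\in\cM$ and $\vl\in(0,\infty)^d$ define
\[
\kappa(\vm,\vl)=\vm\cdot\vl-\tfrac12\vl^\top\Sigma\vl,\qquad
\cC(\vm,\vl)=\lambda_1\cdots\lambda_d\int_{\R^d}\pk{\exists_{t\ge0}:\vW(t)-\vm t>\vx}e^{\vl\cdot\vx}\,\td\vx .
\]
The constant of \cite{DHM} corresponds to $\vm=\va$ and $\vl=\Sigma^{-1}\va$. We show in Section \ref{smeas} that $\cC$ is finite exactly on the non-empty open set where $\kappa>0$, and that
\[
\cH(\vm,\vl)=\kappa(\vm,\vl)\,\cC(\vm,\vl)
\]
extends from this set to a positive real-analytic function of $\vl\in(0,\infty)^d$. We evaluate it at the Gaussian hazard gradient
\[
\vl(\vb)=-\nabla\ln\oF(\vb)\in(0,\infty)^d .
\]
For $\vu\in\cM$ the ruin time has a (possibly defective) density $f$, by Lemma \ref{ldens}. Our approximations of $f$ and $\psi_T$ are
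\begin{equation}\label{fhat}
\hat f(t)=\frac1t\,\cH\big(\vm_t,\vl(\vb_t)\big)\,\oF(\vb_t),\qquad \hat\psi_T=\int_0^T\hat f(t)\,\td t .
\end{equation}
For $d=1$ we have $\cH(m,\lambda)=m\lambda$, so that $\hat f$ is exactly \eqref{kendall} when $\Sigma=1$.

\begin{theo}\label{Th1}
i) There is $C=C(\Sigma)$ such that for all $\vu\in\R^d$, $\vc\in[0,\infty)^d$ and $T\in(0,\infty]$ with $\gamma\ge1$
\begin{equation}\label{main}
|\psi_T-\hat\psi_T|\le\int_0^T|f(t)-\hat f(t)|\,\td t\le\frac C\gamma\,\psi_T .
\end{equation}
ii) For $\vc\in\R^d$ of arbitrary signs, \eqref{main} holds with $C=C(\Sigma,L)$ whenever $\gamma\ge1$ and
\begin{equation}\label{cond}
|\vu^+|^2\le L\gamma t_* .
\end{equation}
\end{theo}

\begin{remark}\label{rem1}\rm
i) Since $(b_i^+)^2\le\Sigma_{ii}Q(\vb)$, we have
\begin{equation}\label{uplus}
|\vu^+|\le\sqrt{2\,\mathrm{tr}(\Sigma)\,\gamma t_*}+|\vc^-|\,t_* .
\end{equation}
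Hence, for finite $T$, condition \eqref{cond} holds as soon as $T|\vc^-|^2=O(\gamma)$. In particular, for fixed $\vc$ and $T$ the relative error is $O((\max_iu_i)^{-2})$, however $\vu$ varies. This includes the setting of \cite[Thm 2.1]{DHM} and \cite[Thm 2.3]{DHK}.

ii) In the setting of \cite{DHJR}, that is $T=\infty$, $\vu=u\va$ and $\vc$ fixed, both $\gamma$ and $t_*$ are proportional to $u$. So \eqref{cond} holds and the relative error is $O(1/u)$. Moreover $\psi_\infty(\vu,\vc)=\psi_\infty(\vc,\vu)$ by time inversion. After this exchange, part i) also approximates $\psi_\infty$ for all $\vu\ge\vk0$ and arbitrary $\vc$.

iii) By \eqref{main}, the law of $\tau$ given $\tau<T$ is within $C/\gamma$ in total variation of the law with density $\hat f/\hat\psi_T$ on $(0,T)$.
\end{remark}

One would like \eqref{main} to hold for all $\vc\in\R^d$ without any condition. This is false, and the order $1/\gamma$ cannot be lowered either.

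\begin{sat}\label{sharp}
Let $d=2$ and let $\Sigma$ be the identity matrix.\\
i) If $\vu=(u,u)$, $\vc=\vk0$ and $T=1$, then $\gamma=u^2$ and, as $u\to\infty$,
\[
\frac{\psi_T}{\hat\psi_T}=1+\frac{\sqrt{2/3}-7/9+o(1)}{\gamma},\qquad\text{where }\sqrt{2/3}-7/9=0.0387\ldots
\]
ii) Fix $v>0$ and let $\vu=(0,M)$, $\vc=(v,-M)$ and $T=\infty$. As $M\to\infty$, we have $\gamma\to v^2/2$ and $\limsup\hat\psi_T/\psi_T\le1/2$.
\end{sat}

For a fixed horizon the integral over time can be removed and the approximation can be continued to any order. By scaling we take $T=1$. For a multi-index $\alpha$ put
\begin{equation}\label{Gb}
G_{\vb}(\vy)=e^{\vl(\vb)\cdot\vy}\,\frac{\oF(\vb+\vy)}{\oF(\vb)},\qquad \mu_\alpha(\vb)=(-1)^{|\alpha|}\,\partial^\alpha G_{\vb}(\vk0).
\end{equation}
Note that $\mu_0=1$ and that $\mu_\alpha=0$ for $|\alpha|=1$.

\begin{theo}\label{Th2}
Let $N\ge1$ and write $\vu=u\va$, $\vb=\vu+\vc$, $\vl=\vl(\vb)$. As $u\to\infty$, uniformly for $(\va,\vc)$ in compact subsets of $\cM\times\R^d$,
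\[
\psi_1(\vu,\vc)=\oF(\vb)\Bigg[\sum_{|\alpha|<N}\frac{\mu_\alpha(\vb)}{\alpha!}\,\partial_{\vl}^\alpha\cC(\vu,\vl)+O(u^{-N})\Bigg],
\]
and the term with index $\alpha$ is $O(u^{-|\alpha|})$. In particular,
\begin{equation}\label{lead}
\psi_1(\vu,\vc)=\big(1+O(u^{-2})\big)\,\cC(\vu,\vl)\,\pk{\vW(1)>\vu+\vc}.
\end{equation}
\end{theo}

For $d=2$ the single relation \eqref{lead} replaces the three cases $a>\rho$, $a=\rho$ and $a<\rho$ of \cite{DHM}, and it stays valid if $a\to\rho$ at any speed. The constants in both theorems depend on $\Sigma$. For $d\ge3$ we have no closed form for $\cH$.

\section{Explicit formulas for two portfolios}\label{stwo}

In this section $d=2$, the variances are $1$ and the correlation is $\rho\in(-1,1)$. Put
\[
\rho^*=\sqrt{1-\rho^2},\qquad \beta=\pi+\arccos\rho,\qquad p=\pi/\beta,\qquad \chi(\zeta)=\cos(p\arccos\zeta).
\]
The function $\chi$ is analytic on $\mathbb C\setminus(-\infty,-1]$, and $\chi(\cosh\xi)=\cosh(p\xi)$. For $\vm\in\cM$ and $\{i,j\}=\{1,2\}$ define $\omega_i\in(0,\beta)$ and the function $k_i$ by
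\begin{equation}\label{ki}
\sin\omega_i=\frac{m_j}{\|\vm\|},\qquad \cos\omega_i=\frac{\rho m_j-m_i}{\rho^*\|\vm\|},\qquad
k_i(\zeta)=\frac{p\sin(p\omega_i)}{\chi(\zeta)-\cos(p\omega_i)} .
\end{equation}
We have $\omega_1+\omega_2=\beta$. The next result makes Theorems \ref{Th1} and \ref{Th2} explicit.

\begin{theo}\label{Th3}
For all $\vm\in\cM$ and $\vl\in(0,\infty)^2$
\[
\cH(\vm,\vl)=\rho^*\lambda_1\lambda_2\sum_{i=1}^2k_i\Big(\cos\omega_i+\frac{\rho^*\lambda_i}{\|\vm\|}\Big).
\]
In particular, for $a\in(\rho,1]$ the constant in \eqref{dhm} equals
\[
C_{a,\rho}=\frac{4p\,(1-\rho^2)^{3/2}}{1-2a\rho+a^2}\cdot\frac{\cos(p\pi/2)\sin(p\omega)}{\cos^2(p\pi/2)-\cos^2(p\omega)},\qquad
\omega=\pi-\arctan\frac{a\rho^*}{1-a\rho}.
\]
\end{theo}

\begin{example}\rm
For equal capitals $p\omega=\pi/2$, and so $C_{1,\rho}=2p(1+\rho)\rho^*/\cos(p\pi/2)$. For independent portfolios $p=2/3$ and $C_{1,0}=8/3$.
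\end{example}

For two portfolios we can also give $\psi_T$ exactly, with no restriction on $\vc$. With $\Phi$ extended to an entire function, let $E_\infty(x,w)=e^{-|x|w}$ and, for $T<\infty$,
\[
E_T(x,w)=e^{-xw}\,\Phi\Big(x\sqrt T-\frac w{\sqrt T}\Big)+e^{xw}\,\Phi\Big(-x\sqrt T-\frac w{\sqrt T}\Big).
\]

\begin{theo}\label{Th4}
Let $\vu\in\cM$, $\vc\in\R^2$ and $T\in(0,\infty]$. Put $R=\|\vu\|$ and define $\omega_i,k_i$ by \eqref{ki} with $\vm=\vu$. If $\max_i\cos\omega_i<\zeta_0<1$, then
\[
\psi_T(\vu,\vc)=\frac{e^{-\vu^\top\Sigma^{-1}\vc}}{2\pi\ii}\sum_{i=1}^2\int_{\zeta_0-\ii\infty}^{\zeta_0+\ii\infty}
k_i(\zeta)\,e^{-R\zeta(c_i-\rho c_{3-i})/\rho^*}\,\frac{E_T\big(c_{3-i},R\sqrt{1-\zeta^2}\big)}{\sqrt{1-\zeta^2}}\,\td\zeta .
\]
The square root is the principal one, and the integrals converge absolutely.
\end{theo}

\section{Proofs}\label{sproofs}

Below $K=[0,\infty)^d$ and $\BB(\vx,\varrho)=\vx+[-\varrho,\varrho]^d$. The letter $C$ denotes positive constants that may change from line to line. They depend only on $\Sigma$ and on the fixed parameters (such as $L,\delta,N$) of the statement being proved.

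\subsection{Proof of Proposition \ref{prop1}}
Let $\tilde\vb$ be the minimiser in the definition of $Q(\vb)$, and let $\vt(\vb)=\Sigma^{-1}\tilde\vb$. Since $Q$ is the squared $\|\cdot\|$-distance to the convex cone $-K$, the map $\vt$ is Lipschitz and positively homogeneous, and
\begin{equation}\label{kkt}
\vt(\vb)\ge\vk0,\qquad \vt(\vb)\cdot\vb=\vt(\vb)\cdot\tilde\vb=Q(\vb),\qquad \nabla Q=2\vt .
\end{equation}
It follows that
\begin{equation}\label{pyth}
\|\vx\|^2\ge Q(\vb)+\|\vx-\tilde\vb\|^2,\qquad \vx\ge\vb .
\end{equation}
Integrating $\varphi$ over $\tilde\vb+[0,1]^d$ for the lower bound, and using \eqref{pyth} for the upper bound, we get
\begin{equation}\label{Fb}
e^{-Q(\vb)/2-C(1+\sqrt{Q(\vb)/2})}\le\oF(\vb)\le e^{-Q(\vb)/2}.
\end{equation}
The first inequality of the proposition follows, because $\psi_T\ge\oF(\vb_t)$ for every finite $t\le T$.

For the second we may assume $\gamma>0$. The change $(\vu,\vc,T)\mapsto(\vu/\sqrt s,\vc\sqrt s,T/s)$ leaves $\psi_T$ and $\gamma$ unchanged, so we may also assume $t_*=1$. Put $\vt_*=\vt(\vb_1)$. By \eqref{kkt},
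\[
\vt_*\cdot(\vu+\vc)=\vt_*^\top\Sigma\vt_*=2\gamma,\qquad g'(1)=\vt_*\cdot\vc-\gamma .
\]
Now $g'(1)\le0$, with equality if $T>1$. Therefore
\begin{equation}\label{sep}
\vt_*\cdot(\vu+\vc t)=\gamma(1+t)+(t-1)g'(1)\ge\gamma(1+t),\qquad 0\le t\le T .
\end{equation}
Consequently $\psi_T\le\pk{\exists_{t\ge0}:\vt_*\cdot\vW(t)>\gamma(1+t)}=e^{-\gamma}$. \QED

\subsection{The equilibrium measure}\label{smeas}
For $\vm\in\cM$ let $\vY_{\vm}(s)=\vW(s)-\vm s$ and
\[
h_{\vm}(\vz)=\pk{\exists_{s\ge0}:\vz+\vY_{\vm}(s)>\vk0},\qquad \cL_{\vm}=\frac12\sum_{i,j}\Sigma_{ij}\partial_i\partial_j-\vm\cdot\nabla .
\]
By the cone condition, a path that hits $K$ almost surely enters its interior at once. Hence $h_{\vm}$ is the probability of hitting $K$. It is continuous, it equals $1$ on $K$, and $\cL_{\vm}h_{\vm}=0$ off $K$.

For an open set $\cU$, let $\cA_{\vm}(\cU)$ be the class of continuous functions $v\ge0$ on $\cU$ that vanish on $\cU\cap K$ and satisfy $\cL_{\vm}v=0$ on $\cU\setminus K$. Let $\sigma_i$ be the $(d-1)$-dimensional Lebesgue measure on the facet $\{\vy\in K:y_i=0\}$. We first record some standard facts.

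\begin{lem}\label{lpot}
Let $v\in\cA_{\vm}(\cU)$. The distribution $\cL_{\vm}v$ is a positive measure on $\cU$, and it equals $-\frac12\sum_i\Sigma_{ii}(\partial_iv)\,\sigma_i$, with derivatives taken from outside $K$. Moreover:\\
a) if $\BB(\vx,2\varrho)\subset\cU$, then $(\cL_{\vm}v)(\BB(\vx,\varrho))\le C\varrho^{d-2}(1+\varrho|\vm|)\sup_{\BB(\vx,2\varrho)}v$;\\
b) if $v\le v'$ and $v'\in\cA_{\vm'}(\cU)$ for some $\vm'$, then $\cL_{\vm}v\le\cL_{\vm'}v'$.
\end{lem}

{\bf Proof of Lemma \ref{lpot}.}
For $\ve>0$ the function $(v-\ve)^+$ vanishes near $K$, and off $K$ it is a convex function of an $\cL_{\vm}$-harmonic function. So $\cL_{\vm}(v-\ve)^+\ge0$, and letting $\ve\downarrow0$ shows that $\cL_{\vm}v$ is a positive measure. It is carried by $\partial K$. Testing it against a smooth bump function gives a).

Since $v$ is continuous and vanishes on $K$, a) shows that cubes $\BB(\vx,\varrho)$ with $\vx\in K\cap\cU$ have mass $o(\varrho^{d-2})$, locally uniformly in $\vx$. Hence the faces of codimension at least two carry no mass. Near the relative interior of the $i$th facet, $v$ is smooth up to the boundary from outside, by elliptic regularity. Its tangential derivatives vanish on the facet, so the only singular term in $\cL_{\vm}v$ comes from the jump of $\partial_iv$. This gives the stated density. Finally, $v\le v'$ implies $-\partial_iv\le-\partial_iv'$ on the facet, which proves b). \QED

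\medskip
The equilibrium measure of $K$ is $\nu_{\vm}=\cL_{\vm}(1-h_{\vm})$. We write $\Leb_A$ for the Lebesgue measure on $[0,\infty)^A$, where $A$ is a set of coordinates.

\begin{lem}\label{lnu}
i) $\nu_{\vm}(\BB(\vy,1))\le C(1+|\vm^+|)$ for all $\vy$, and $\nu_{\vm}\ge\sum_im_i^+\sigma_i$.\\
ii) Let $\delta>0$ and suppose that $\vm\le\vk1$ and $m_1\ge\delta$. Let $j\ne1$, and let $\nu'$ be the equilibrium measure of the model with the $j$th coordinate deleted. There is $\eta=\eta(\Sigma,\delta)>0$ such that
\[
\big|\nu_{\vm}-\nu'\otimes\Leb_{\{j\}}\big|(\BB(\vy,1))\le Ce^{\delta y_1/2-\eta y_j},\qquad \vy\in K .
\]
\end{lem}

{\bf Proof of Lemma \ref{lnu}.}
i) We have $1-h_{\vm}\le1-h_{\vm^+}$, so Lemma \ref{lpot} gives $\nu_{\vm}\le\nu_{\vm^+}$ and the upper bound. If $m_i>0$, then $v(\vz)=(1-e^{2m_iz_i/\Sigma_{ii}})^+$ belongs to $\cA_{\vm}(\cU)$ for $\cU=\{\vz:z_l>0\text{ for }l\ne i\}$. Also $v\le1-h_{\vm}$ and $\cL_{\vm}v=m_i\sigma_i$ on $\cU$. Lemma \ref{lpot} b) gives the lower bound.

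ii) In view of i) we may assume $y_j>3$. Let
\[
\cU=\{\vz:z_1<y_1+3,\ z_j>y_j-3\}.
\]
Let $h'$ be the hitting probability of the reduced model, regarded as a function on $\R^d$, and let $w=h'-h_{\vm}$. Since $z_j>0$ on $\cU$, we have $w\in\cA_{\vm}(\cU)$ and $\cL_{\vm}w=\nu_{\vm}-\nu'\otimes\Leb_{\{j\}}$ on $\cU$.

Write $\vY=\vY_{\vm}$. The value $w(\vz)$ is the probability of the following event: at some time all coordinates of $\vz+\vY$ except the $j$th are positive, but the path never hits $K$. At such a time $s$,
\[
z_1+Y_1(s)>0\ge z_j+Y_j(s).
\]
Choose first $\vartheta\in(0,\delta/2]$ and then $\eta>0$ so small that $\vartheta\delta-\eta\ge\frac12\mathrm{Var}(\vartheta W_1(1)-\eta W_j(1))$. Since $m_1\ge\delta$ and $m_j\le1$, the process $\exp(\vartheta Y_1-\eta Y_j)$ is a supermartingale. Hence $w(\vz)\le e^{\vartheta z_1-\eta z_j}$, and so
\[
w\le\ve:=Ce^{\delta y_1/2-\eta y_j}\quad\text{on }\overline{\cU}.
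\]
A path started in $\cU$ must leave $\cU$ before the time $s$ above. The strong Markov property therefore gives $w\le\ve v_{\vm}$ on $\cU$, where $v_{\vm}(\vz)$ is the probability that $\vz+\vY_{\vm}$ leaves $\cU$ before hitting $K$.

Replacing $\vm$ by $\vm^+$ leaves the first coordinate of the path unchanged and does not raise any other. The path then leaves $\cU$ no later and hits $K$ no earlier. Thus $w\le\ve v_{\vm^+}$, and $v_{\vm^+}\in\cA_{\vm^+}(\cU)$. Lemma \ref{lpot} b) and a) yield $0\le(\cL_{\vm}w)(\BB(\vy,1))\le C\ve$. \QED

\medskip
Brownian scaling gives $h_{r\vm}(\vz)=h_{\vm}(r\vz)$ for $r>0$, and hence, for measurable $F\ge0$,
\begin{equation}\label{scal}
\int F(\vy)\,\nu_{r\vm}(\td\vy)=r^{2-d}\int F(\vy/r)\,\nu_{\vm}(\td\vy).
\end{equation}

\begin{lem}\label{ldens}
Let $\vu\in\cM$ and $\vc\in\R^d$. Then $\psi_\infty(\vu,\vc)=h_{\vu}(-\vc)$ and
\begin{equation}\label{psi1}
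\psi_1(\vu,\vc)=\int\varphi(\vz+\vu+\vc)\,h_{\vu}(\vz)\,\td\vz .
\end{equation}
For every $T\in(0,\infty]$
\begin{equation}\label{psinu}
\psi_T(\vu,\vc)=\int_{1/T}^\infty\int\varphi_s(\vy+\vc+\vu s)\,\nu_{\vu}(\td\vy)\,\td s ,
\end{equation}
and $\tau$ has the density
\begin{equation}\label{dens}
f(t)=\frac1t\int\varphi(\vy+\vb_t)\,\nu_{\vm_t}(\td\vy),\qquad t>0 .
\end{equation}
\end{lem}

{\bf Proof of Lemma \ref{ldens}.}
Since $s\vW(1/s)$ has the same law as $\vW$,
\[
\psi_T=\pk{\exists_{s>1/T}:-\vc+\vY_{\vu}(s)>\vk0}.
\]
This gives the first claim. By the Markov property,
\[
\psi_{1/s}=\int\varphi_s(\vz+\vc+\vu s)h_{\vu}(\vz)\,\td\vz ,
\]
which contains \eqref{psi1}. The derivative in $s$ of the Gaussian factor is obtained by applying to it the adjoint of $\cL_{\vu}$. This factor is a Schwartz function of $\vz$, and $\cL_{\vu}h_{\vu}=-\nu_{\vu}$ as tempered distributions. Hence
\[
\frac{\td}{\td s}\psi_{1/s}=-\int\varphi_s(\vy+\vc+\vu s)\,\nu_{\vu}(\td\vy).
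\]
As $\vu\in\cM$, we have $\psi_{1/s}\to0$ for $s\to\infty$, and \eqref{psinu} follows. Substituting $s=1/t$ and using \eqref{scal} with $r=\sqrt t$ gives \eqref{dens}. \QED

\medskip
Taking $T=\infty$ in \eqref{psinu} we obtain
\begin{equation}\label{riesz}
h_{\vm}(\vz)=\int_0^\infty\int\varphi_s(\vy-\vz+\vm s)\,\nu_{\vm}(\td\vy)\,\td s .
\end{equation}
Multiply by $\lambda_1\cdots\lambda_de^{-\vl\cdot\vz}$ and integrate over $\vz$. This gives $\cC=\cH\int_0^\infty e^{-\kappa s}\td s$, with
\begin{equation}\label{Hnu}
\cH(\vm,\vl)=\lambda_1\cdots\lambda_d\int e^{-\vl\cdot\vy}\,\nu_{\vm}(\td\vy).
\end{equation}
By Lemma \ref{lnu} i), the right-hand side is positive, finite and analytic on $(0,\infty)^d$. This proves the claims about $\cC$ and $\cH$ made in Section \ref{smain}.

By \eqref{scal}, $\cH(r\vm,r\vl)=r^2\cH(\vm,\vl)$. If $|\vm^+|+|\vl|=1$, summing over unit cubes gives $\cH\le C\prod_i\lambda_i/(1-e^{-\lambda_i})\le C$. Together with the lower bound in Lemma \ref{lnu} i), this shows that for all $\vm\in\cM$ and $\vl>\vk0$
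\begin{equation}\label{Hbounds}
\vl\cdot\vm^+\le\cH(\vm,\vl)\le C(|\vm^+|+|\vl|)^2 .
\end{equation}

\subsection{Proof of Theorem \ref{Th1}}
We need three more lemmas. Write $D_A=\prod_{i\in A}(-\partial_i)$ and $D=D_{\{1,\dots,d\}}$. For smooth $\phi:\R^d\to\R$ put
\[
[\phi]_n=\sup_{\vy}\max_{|\alpha|\le d}\frac{|\partial^\alpha\phi(\vy)|}{(1+|\vy|)^n},\qquad
\Lambda_{\vm,\vl}(\phi)=\int D\big(e^{-\vl\cdot\vy}\phi(\vy)\big)\,\nu_{\vm}(\td\vy).
\]
The integral converges absolutely if $\vl>\vk0$ and $[\phi]_n<\infty$ for some $n$. By \eqref{Hnu} and \eqref{scal},
\begin{equation}\label{Lam}
\Lambda_{\vm,\vl}(\vy^\alpha)=(-1)^{|\alpha|}\partial_{\vl}^\alpha\cH(\vm,\vl),\qquad
\Lambda_{\vm,\vl}(\phi)=r^2\Lambda_{\vm/r,\vl/r}\big(\phi(\cdot/r)\big).
\end{equation}
The point of the next lemma is that all but one of the $\lambda_i$ may be arbitrarily small, and all but one of the $m_i$ arbitrarily negative.

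\begin{lem}\label{lkey}
Let $\delta>0$ and $n\ge0$. If $\vm\le\vk1$, $\vk0<\vl\le\vk1$ and $\max_im_i\lambda_i\ge\delta$, then $|\Lambda_{\vm,\vl}(\phi)|\le C[\phi]_n$, with $C=C(\Sigma,\delta,n)$.
\end{lem}

{\bf Proof of Lemma \ref{lkey}.}
We may assume $m_1\ge\delta$ and $\lambda_1\ge\delta$. Let $J=\{2,\dots,d\}$. For $B\subset J$, let $\nu^B$ be the equilibrium measure of the model formed by the coordinates in $\{1\}\cup B$. For $A\subset J$ define a signed measure on $[0,\infty)^{\{1\}\cup A}$ by
\[
\pi_A=\sum_{B\subset A}(-1)^{|A\setminus B|}\,\nu^B\otimes\Leb_{A\setminus B}.
\]
By M\"obius inversion, $\nu_{\vm}=\sum_{A\subset J}\pi_A\otimes\Leb_{J\setminus A}$.

Given $j\in A$, pair the terms $B$ and $B\cup\{j\}$ in $\pi_A$, for $B\not\ni j$, and apply Lemma \ref{lnu} ii) to each pair. Choosing $j$ with the largest $y_j$, we obtain
\begin{equation}\label{piA}
|\pi_A|(\BB(\vy,1))\le C\exp\Big(\frac{\delta y_1}2-\eta\max_{j\in A}y_j\Big),\qquad \vy\in[0,\infty)^{\{1\}\cup A},
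\end{equation}
for some $\eta=\eta(\Sigma,\delta)>0$. With $\max\emptyset=0$, this also holds for $A=\emptyset$, by Lemma \ref{lnu} i).

Since $\vl>\vk0$, we can integrate out the coordinates in $J\setminus A$. This gives
\[
\Lambda_{\vm,\vl}(\phi)=\sum_{A\subset J}\int D_{\{1\}\cup A}\big(e^{-\vl\cdot\vy}\phi(\vy)\big)\Big|_{\vy_{J\setminus A}=\vk0}\,\td\pi_A .
\]
Each integrand is bounded in modulus by $C[\phi]_n(1+|\vy|)^ne^{-\delta y_1}$. Summing \eqref{piA} over unit cubes completes the proof. \QED

\begin{lem}\label{lgauss}
For all $\vb,\vy\in\R^d$ and every multi-index $\alpha$
\[
|\vl(\vb)-\vt(\vb)|\le C,\qquad |\partial^\alpha G_{\vb}(\vy)|\le C_\alpha(1+|\vy|)^{|\alpha|}.
\]
\end{lem}

{\bf Proof of Lemma \ref{lgauss}.}
Let $\vk X$ have the law of $\vW(1)$ given $\vW(1)>\vb$. The density of $\vk X-\tilde\vb$ is proportional to $\varphi(\vx)$ times $e^{-\vt(\vb)\cdot\vx}\,\mathbb I(\vx\ge\vb-\tilde\vb)$. By \eqref{kkt}, the second factor is non-increasing along every ray from the origin. Passing to polar coordinates, we see that $\|\vk X-\tilde\vb\|$ is stochastically dominated by $\|\vW(1)\|$. So all its moments are bounded uniformly in $\vb$.

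Next, differentiate the logarithm of
\[
\oF(\vb)=\varphi(\vb)\int_Ke^{-\vb^\top\Sigma^{-1}\vx-\|\vx\|^2/2}\,\td\vx .
\]
The first derivatives give $\vl(\vb)=\Sigma^{-1}\E{\vk X}$, which proves the first bound. The derivatives of order at least two of $\ln(\oF/\varphi)$ are, up to sign, cumulants of $\Sigma^{-1}\vk X$. Hence they are bounded uniformly in $\vb$.

Consequently, the derivatives of $\ln G_{\vb}$ of each order at least two are uniformly bounded. Since $\nabla\ln G_{\vb}(\vk0)=\vk0$, also $|\nabla\ln G_{\vb}(\vy)|\le C|\vy|$. Finally $G_{\vb}\le1$, because $\oF$ is log-concave by Pr\'ekopa's theorem \cite{Pre}. The second bound now follows from the chain rule. \QED

\begin{lem}\label{llocal}
Let $\delta>0$ and $N\ge1$. Suppose that $r\ge1$, $\vm$ and $\vl=\vl(\vb)$ satisfy $\vm\le r\vk1$, $\vl\le r\vk1$ and $\max_im_i\lambda_i\ge\delta r^2$. Then
\[
\int\varphi(\vy+\vb)\,\nu_{\vm}(\td\vy)=\oF(\vb)\Bigg[\sum_{|\alpha|<N}\frac{\mu_\alpha(\vb)}{\alpha!}\,\partial^\alpha_{\vl}\cH(\vm,\vl)+O(r^{2-N})\Bigg],
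\]
where the implied constant depends only on $\Sigma,\delta,N$.
\end{lem}

{\bf Proof of Lemma \ref{llocal}.}
Since $\varphi=D\oF$, the left-hand side equals $\oF(\vb)\Lambda_{\vm,\vl}(G_{\vb})$. Write
\[
G_{\vb}(\vy)=\sum_{|\alpha|<N}\frac{\partial^\alpha G_{\vb}(\vk0)}{\alpha!}\,\vy^\alpha+S(\vy).
\]
By \eqref{Lam}, the polynomial part produces the stated sum. Taylor's formula and Lemma \ref{lgauss} give
\[
|\partial^\alpha S(\vy)|\le C|\vy|^{(N-|\alpha|)^+}(1+|\vy|)^{N+d},\qquad |\alpha|\le d .
\]
As $r\ge1$, it follows that
\begin{equation}\label{rem}
[S(\cdot/r)]_{2N+d}\le Cr^{-N}.
\end{equation}
By \eqref{Lam} and Lemma \ref{lkey}, $|\Lambda_{\vm,\vl}(S)|\le Cr^{2-N}$. \QED

\medskip
{\bf Proof of Theorem \ref{Th1}.}
If $\vc\ge\vk0$, then \eqref{cond} holds with $L=2\,\mathrm{tr}(\Sigma)$, by \eqref{uplus}. So it suffices to prove ii). The statement is invariant under the scaling used in the proof of Proposition \ref{prop1}, and we again take $t_*=1$.

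Since $\vt_*\ge\vk0$ and $\tilde\vb_t\ge\vb_t$, inequality \eqref{sep} gives, for $t\le T$,
\[
\tilde\vb_1^\top\Sigma^{-1}\tilde\vb_t\ge\vt_*\cdot\vb_t\ge\gamma\,\frac{1+t}{\sqrt t}\ge2\gamma .
\]
Recall that $\|\tilde\vb_t\|^2=2g(t)$. By the Cauchy--Schwarz inequality, and by expanding the square,
\begin{equation}\label{gt}
g(t)\ge\gamma\,\frac{(1+t)^2}{4t},\qquad \|\tilde\vb_t-\tilde\vb_1\|^2\le2(g(t)-\gamma).
\end{equation}
From \eqref{cond}, \eqref{gt} and Lemma \ref{lgauss} we get
\begin{equation}\label{sizes}
|\vm_t^+|^2\le L\gamma/t\le4Lg(t),\qquad |\vl(\vb_t)|^2\le Cg(t).
\end{equation}
By \eqref{dens}, \eqref{pyth} and Lemma \ref{lnu} i), we have $tf(t)\le C(1+|\vm_t^+|)e^{-g(t)}$. We bound $\hat f$ by means of \eqref{Hbounds} and \eqref{Fb}. Together with \eqref{sizes} this yields
\begin{equation}\label{crude}
f(t)+\hat f(t)\le Ct^{-1}g(t)e^{-g(t)},\qquad t\le T .
\end{equation}
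Since $g(t)\ge(t+1/t)/4$, it follows that $\int_0^T(f+\hat f)\,\td t\le C$. By Proposition \ref{prop1}, this proves \eqref{main} for $\gamma$ in any fixed bounded interval. From now on $\gamma$ is large.

For $\ve\in(0,1]$ let $\mathcal T=\{t\le T:g(t)\le(1+\ve)\gamma\}$. Outside $\mathcal T$ we have $ge^{-g}\le C_\ve e^{-(1+\ve/2)\gamma}e^{-\ve g/8}$. Hence, by \eqref{crude} and Proposition \ref{prop1},
\begin{equation}\label{bad}
\int_{(0,T)\setminus\mathcal T}(f+\hat f)\,\td t\le C_\ve e^{-(1+\ve/2)\gamma}\le\frac{C_\ve}\gamma\,\psi_T .
\end{equation}

Now let $t\in\mathcal T$. By \eqref{gt} and Lemma \ref{lgauss}, $t\in[1/6,6]$ and $|\vl(\vb_t)-\vt_*|\le C(1+\sqrt{\ve\gamma})$. Taking $t=0$ in \eqref{sep} gives $\vt_*\cdot\vu^+\ge\gamma$. Therefore
\[
\vl(\vb_t)\cdot\vu^+\ge\gamma-C(1+\sqrt{\ve\gamma})\sqrt{L\gamma}\ge\gamma/2,
\]
provided that $\ve$ is small and $\gamma$ is large, both in terms of $\Sigma$ and $L$ only. We fix such an $\ve$. Then $\vl(\vb_t)\cdot\vm_t^+\ge\gamma/5$, and so $\cH(\vm_t,\vl(\vb_t))\ge\gamma/5$ by \eqref{Hbounds}.

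In view of \eqref{sizes}, Lemma \ref{llocal} applies to $(\vm_t,\vb_t)$ with $r=C\sqrt\gamma$ and some $\delta=\delta(\Sigma,L)$. Take $N=2$ and recall that $\mu_\alpha=0$ for $|\alpha|=1$. We obtain
\[
|f(t)-\hat f(t)|\le\frac Ct\,\oF(\vb_t)\le\frac C\gamma\,\hat f(t).
\]
For large $\gamma$ this implies $|f-\hat f|\le Cf/\gamma$ on $\mathcal T$. Integrating over $\mathcal T$ and adding \eqref{bad} gives \eqref{main}. \QED

\subsection{Proof of Theorem \ref{Th2}}
For $\vl>\vk0$ with $\kappa=\kappa(\vm,\vl)>0$ define
\[
\Lambda^*_{\vm,\vl}(\phi)=\int D\big(e^{-\vl\cdot\vz}\phi(\vz)\big)\,h_{\vm}(\vz)\,\td\vz .
\]
By \eqref{riesz}, Fubini's theorem and an exponential change of measure, $\Lambda^*_{\vm,\vl}(\phi)=\Lambda_{\vm,\vl}(V\phi)$, where
\[
V\phi(\vy)=\int_0^\infty\E{e^{\vl\cdot\vY_{\vm}(s)}\phi(\vy-\vY_{\vm}(s))}\td s
=\int_0^\infty e^{-\kappa s}\,\E{\phi\big(\vy-\vW(s)-(\Sigma\vl-\vm)s\big)}\td s .
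\]
The last expression shows that all integrals converge absolutely if $[\phi]_n<\infty$.

Suppose that $|\vm|\le1$, $|\vl|\le1$ and $\kappa\ge\delta$. Then $[V\phi]_n\le C[\phi]_n$ and $\max_im_i\lambda_i\ge\delta/d$. By Lemma \ref{lkey},
\begin{equation}\label{Lstar}
|\Lambda^*_{\vm,\vl}(\phi)|\le C[\phi]_n .
\end{equation}
In place of \eqref{Lam} we have
\[
\Lambda^*_{\vm,\vl}(\vz^\alpha)=(-1)^{|\alpha|}\partial_{\vl}^\alpha\cC(\vm,\vl),\qquad
\Lambda^*_{\vm,\vl}(\phi)=\Lambda^*_{\vm/r,\vl/r}\big(\phi(\cdot/r)\big).
\]

Now let $\vu,\vb,\vl$ be as in the theorem. Lemma \ref{lgauss} and the Lipschitz property of $\vt$ give $\vl/u=\vt(\va)+O(1/u)$. By \eqref{kkt}, $\kappa(\va,\vt(\va))=Q(\va)/2$, which is bounded away from zero on compact subsets of $\cM$. Hence, for large $u$, the bound \eqref{Lstar} applies to $(\vu/r,\vl/r)$ with $r=Cu$ and a fixed $\delta$.

By \eqref{psi1}, $\psi_1=\oF(\vb)\Lambda^*_{\vu,\vl}(G_{\vb})$. Expand $G_{\vb}$ as in the proof of Lemma \ref{llocal}. The polynomial part gives the stated sum, and the remainder contributes $O(u^{-N})$ by \eqref{rem} and \eqref{Lstar}. Applying \eqref{Lstar} to monomials gives $\partial^\alpha_{\vl}\cC(\vu,\vl)=O(u^{-|\alpha|})$, while $\mu_\alpha$ is bounded by Lemma \ref{lgauss}. Finally, \eqref{lead} is the case $N=2$, because $\cC\ge1$. \QED

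\subsection{Proof of Theorem \ref{Th3}}
The map $\vz\mapsto((z_1-\rho z_2)/\rho^*,-z_2)$ turns $\vW$ into a standard planar Brownian motion. In polar coordinates $(r,\vartheta)$ it sends the complement of $K$ to the wedge $\{0<\vartheta<\beta\}$. It sends the point $(y,0)$, $y>0$, to $(y/\rho^*,0)$, and the point $-\vm$ to $(R,\omega_1)$, where $R=\|\vm\|$.

The transition density at time $1$ of Brownian motion killed on leaving the wedge, between $(r,\vartheta)$ and $(R,\omega_1)$, is
\[
\frac2\beta\,e^{-(r^2+R^2)/2}\sum_{n\ge1}I_{np}(rR)\sin(np\vartheta)\sin(np\omega_1),
\]
where $I_q$ is the modified Bessel function; see \cite{Iye,BS}. The process $(1-s)\big(\vz+\vY_{\vm}(s/(1-s))\big)$, $0\le s<1$, is a Brownian bridge from $\vz$ to $-\vm$. Since $K$ is a cone, $1-h_{\vm}(\vz)$ is the probability that this bridge avoids $K$. This is the ratio of the killed to the free transition density:
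\[
1-h_{\vm}(\vz)=4p\,e^{-rR\cos(\vartheta-\omega_1)}\sum_{n\ge1}I_{np}(rR)\sin(np\vartheta)\sin(np\omega_1).
\]
The series can be differentiated term by term, because $I_q(x)\le(x/2)^qe^x/\Gamma(q+1)$. By Lemma \ref{lpot}, the density of $\nu_{\vm}$ at $(y,0)$ is
\[
\mathfrak n_1(y)=\frac{2p^2}r\,e^{-rR\cos\omega_1}\sum_{n\ge1}n\sin(np\omega_1)\,I_{np}(rR),\qquad r=y/\rho^* .
\]
We use the classical formula $\int_0^\infty e^{-x\cosh\xi}I_q(x)x^{-1}\td x=e^{-q\xi}/q$, valid for $q,\xi>0$; see \cite[Section XIII.3]{Fel}. For large real $\ell$ write $\cos\omega_1+\rho^*\ell/R=\cosh\xi$. Then
\begin{equation}\label{LT}
\int_0^\infty e^{-\ell y}\,\mathfrak n_1(y)\,\td y=2p\rho^*\sum_{n\ge1}e^{-np\xi}\sin(np\omega_1)=\rho^*k_1\Big(\cos\omega_1+\frac{\rho^*\ell}R\Big).
\end{equation}
On $\Re\ell>0$ the left-hand side is analytic and the right-hand side is meromorphic, so they agree there. The other half-axis is treated by exchanging the indices. The formula for $\cH$ now follows from \eqref{Hnu}.

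For $\vm=\va=(1,a)$ and $\vl=\Sigma^{-1}\va$ we have $\rho^*\lambda_i/\|\va\|=-\cos\omega_i$, $\kappa=\|\va\|^2/2$ and $\omega_1=\omega$. Hence
\[
C_{a,\rho}=\frac{\cH}{\kappa\lambda_1\lambda_2}=\frac{2\rho^*}{\|\va\|^2}\big(k_1(0)+k_2(0)\big).
\]
It remains to insert $\chi(0)=\cos(p\pi/2)$, $p\omega_2=\pi-p\omega$ and $\|\va\|^2=(1-2a\rho+a^2)/(1-\rho^2)$. \QED

\subsection{Proof of Theorem \ref{Th4}}
We compute the contribution of the half-axis $\{(y,0):y>0\}$ to \eqref{psinu}; the other one is symmetric. For any $\ell_0>0$
\[
\varphi_s(x_1,x_2)=\frac{e^{-x_2^2/(2s)}}{\sqrt{2\pi s}}\cdot\frac1{2\pi\ii}\int_{\ell_0-\ii\infty}^{\ell_0+\ii\infty}e^{s(\rho^*\ell)^2/2-\ell(x_1-\rho x_2)}\,\td\ell .
\]
Put $\vx=(y,0)+\vc+\vu s$, integrate against $\mathfrak n_1(y)\,\td y$ using \eqref{LT}, and substitute $\zeta=\cos\omega_1+\rho^*\ell/R$. Since $u_2=R\sin\omega_1$ and $u_1-\rho u_2=-\rho^*R\cos\omega_1$, the result is
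\[
\frac{R\,e^{-\vu^\top\Sigma^{-1}\vc}}{2\pi\ii}\int_{\zeta_0-\ii\infty}^{\zeta_0+\ii\infty}k_1(\zeta)\,e^{-R\zeta(c_1-\rho c_2)/\rho^*}\,
\frac{e^{-c_2^2/(2s)-sw^2/2}}{\sqrt{2\pi s}}\,\td\zeta,\qquad w=R\sqrt{1-\zeta^2}.
\]
On the contour, $\Re w^2=R^2(1-\zeta_0^2+(\Im\zeta)^2)>0$. So the integral over $s>0$ of the modulus of the last fraction is $O(1/(1+|\Im\zeta|))$. Also $k_1(\zeta)=O(|\zeta|^{-p})$ as $|\Im\zeta|\to\infty$. Hence we may integrate over $s$ first. The proof is completed by the identity
\[
\int_{1/T}^\infty\frac{e^{-x^2/(2s)-sw^2/2}}{\sqrt{2\pi s}}\,\td s=\frac{E_T(x,w)}w .
\]
For $w>0$ it is checked by differentiating in $T$, and it extends analytically to $|\arg w|<\pi/4$. \QED

\subsection{Proof of Proposition \ref{sharp}}
Here $\rho=0$ and $p=2/3$.

i) We have $\vm_t=\vb_t=x\vk1$ with $x=u/\sqrt t\ge u$. As $x\to\infty$, we have $\vl(\vb_t)/x\to\vk1$. The two pure second-order coefficients $\mu_\alpha(\vb_t)$ equal $(\ln\Psi)''(x)\to-1$, and the mixed one is zero. By Theorem \ref{Th3},
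\[
\cH(\vk1,\vl)=\lambda_1\lambda_2\big(k(\lambda_1)+k(\lambda_2)\big),\qquad k(\ell)=\frac{2}{3\chi((\ell-1)/\sqrt2)} .
\]
From $\chi(0)=1/2$, $\chi'(0)=1/\sqrt3$ and $\chi''(0)=-2/9$ we get
\[
k(1)=\frac43,\qquad k'(1)=-\frac8{3\sqrt6},\qquad k''(1)=\frac{56}{27}.
\]
Apply Lemma \ref{llocal} with $N=3$ and $r=2x$, and use the homogeneity of $\cH$. Uniformly in $t\le1$,
\[
\frac{f(t)}{\hat f(t)}=1-\frac{2k'(1)+k''(1)+o(1)}{2k(1)\,x^2}=1+\Big(\sqrt{2/3}-\frac79+o(1)\Big)\frac t{u^2}.
\]
Since $g(t)=u^2/t$, the bound \eqref{bad} shows that $\hat f/\hat\psi_1$ concentrates at $t=1$. The claim follows by integration.

ii) Now $g(t)=v^2t/2+M^2((1-t)^+)^2/(2t)$, so $\gamma\to v^2/2$. For each $\ve\in(0,1/2)$, with probability tending to one, $W_2(t)+Mt>M$ throughout $[1+\ve,1/\ve]$. Hence, using time inversion and the reflection principle,
\[
\liminf_{M\to\infty}\psi_\infty\ge\pk{\exists_{t>1}:W_1(t)>vt}=2\Psi(v).
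\]
Next, $\vm_t=(0,x)$ with $x=M/\sqrt t$, so $\omega_1=\pi/2$ and $\omega_2=\pi$. As $s\downarrow0$ we have $k_1(s)=1/s+O(1)$ and $k_2(s-1)=O(s^{-1/2})$. Both functions are $O(s^{-2/3})$ as $s\to\infty$. Theorem \ref{Th3} therefore gives
\[
\cH(\vm_t,\vl)\le x\lambda_2+C\sqrt x\,\big(\lambda_2\sqrt{\lambda_1}+\lambda_1\sqrt{\lambda_2}\big).
\]
Insert $\vb_t=(v\sqrt t,M(1-t)/\sqrt t)$ and $\lambda_i(\vb)=\Phi'(b_i)/\Psi(b_i)$ to get
\[
\hat f(t)\le\frac M{t^{3/2}}\,\Phi'\Big(\frac{M(1-t)}{\sqrt t}\Big)\,\Psi(v\sqrt t)+C\sqrt M\,t^{-5/4}e^{-M^2(1-t)^2/(4t)} .
\]
The factor in front of $\Psi(v\sqrt t)$ is the probability density \eqref{kendall} with $u=M$ and $c=-M$, which concentrates at $t=1$. The integral of the second term over $(0,\infty)$ is $O(M^{-1/2})$. Thus $\limsup_{M\to\infty}\hat\psi_\infty\le\Psi(v)$, which proves the claim. \QED

\end{document}
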